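\documentclass[11pt,a4paper]{article}
\usepackage[left=2cm,top=3cm,bottom=3cm,right=2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dint}{\textup{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon_\lambda}
\newcommand{\ah}{\langle\alpha,h\rangle}
\def\EE{\mathbb{E}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}

\begin{document}

\title{\bfseries Optimal Poisson--Delaunay approximation\\ of random hyperbolic polyhedra in horoballs}
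\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The facets of the convex hull of a Poisson point process in a horoball of $\HH^d$ project to a tessellation of $\RR^{d-1}$. Besau, Gusakova and Th\"ale showed that, for intensity $\lambda^{d-1}$ and horoball height $\lambda\downarrow0$, this tessellation converges locally to a Poisson--Delaunay tessellation. We determine the exact first-order asymptotics of the total variation distance between the two in a ball of radius $R$, in every dimension, both for fixed $R$ and for $R$ growing at an arbitrary speed. In a fixed ball the distance is asymptotic to a constant multiple of $\lambda$ for $d=2$, of $\lambda^2\log(1/\lambda)$ for $d=3$ and of $\lambda^2$ for $d\ge4$. It tends to zero if and only if $\lambda^2(\log(1/\lambda))^{(4-d)_+}R^{d-1}\to0$. For $d\ge3$ the transition is exponential and is caused by an asymptotically Poisson family of bistellar flips. For $d=2$ it is Gaussian, and the natural coupling is far from optimal.
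\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction and overview of main results}

\subsection{General introduction and motivation}

Random convex hulls in hyperbolic space have mostly been studied for points in a compact convex body \cite{BLW,BT} or on the ideal boundary, see \cite{AO} and the references given there. Besau, Gusakova and Th\"ale \cite{BGT} recently introduced a model with an unbounded container. They take the geodesic convex hull of a homogeneous Poisson point process in the horoball $\RR^{d-1}\times[\lambda,\infty)$ of the upper halfspace model. Seen from the ideal centre of the horoball, the facets of this polyhedron form a stationary simplicial tessellation of $\RR^{d-1}$. Up to scaling the model has one parameter, and we follow \cite{BGT} in choosing the intensity to be $\lambda^{d-1}$.

Let $\cS_\lambda$ be the skeleton of this tessellation, that is, the union of its cell boundaries. Let $\cS$ be the skeleton of the Poisson--Delaunay tessellation of intensity $1/(d-1)$. The main limit theorem of \cite{BGT}, Theorem~11 there, provides a coupling for which
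\begin{equation}\label{eq:BGT}
\PP(\cS_\lambda\cap B_R\ne\cS\cap B_R)\longrightarrow0,\qquad\lambda\downarrow0,
\end{equation}
for every fixed ball $B_R$. It is deduced from a convergence criterion of Gusakova and in Wolde-L\"ubke \cite[Theorem~3.6]{GW26} for the Poisson--Laguerre tessellations of \cite{GW}. Both results are qualitative, and we know of no earlier rate of convergence for this model.

Three questions arise from \eqref{eq:BGT}: how fast the convergence is, how large the window may be, and how well the best coupling performs. All three concern the total variation distance
\[
\delta(\lambda,R):=d_{\rm TV}(\cS_\lambda\cap B_R,\ \cS\cap B_R),
\]
which is the minimum of the probability in \eqref{eq:BGT} over all couplings. The purpose of this paper is to find its asymptotics, with the exact constants, for all dimensions and all radii bounded away from zero.

\subsection{Overview of the main results}

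Suppose first that $d\ge3$, and put $\eps=\lambda^2\log(1/\lambda)$ if $d=3$ and $\eps=\lambda^2$ if $d\ge4$. Theorem~\ref{thm:high} states that
\[
1-\delta(\lambda,R)=\exp\bigl(-(1+o(1))\,c_d\,\eps\,v_d(R)\bigr),\qquad\lambda\downarrow0,
\]
uniformly in $R\ge R_0$ for each $R_0>0$. Here $c_3=\pi$, and for $d\ge4$ the constant $c_d$ is an explicit multiple of the mean volume of a random simplex inscribed in a cylinder. The factor $v_d(R)$ is asymptotic to the volume of $B_R$. Geometrically, $c_d\eps$ is the intensity of the places where $d+1$ almost cospherical points are triangulated differently by the two tessellations. Only those flips contribute to $\delta$ whose $d+1$ vertices can all be reconstructed from the picture in the window, and $v_d(R)$ accounts for this. After rescaling, the flips converge to a Poisson point process (Corollary~\ref{cor:Poisson}).

For $d=2$ the skeletons are point processes on the line. The distance is asymptotic to a multiple of $\lambda$ for fixed $R$, and
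\[
1-\delta(\lambda,R)=2\Phi\Bigl(-\frac{1+o(1)}2\,\lambda\sqrt R\,\log\min\{R,\lambda^{-2}\}\Bigr)
\]
whenever $\lambda\downarrow0$ and $R\to\infty$, where $\Phi$ is the standard normal distribution function (Theorem~\ref{thm:plane}). The coupling which uses the same projected points for both skeletons breaks down at $R\approx\lambda^{-1}$, whereas the best coupling survives up to $R\approx\lambda^{-2}\log^{-2}(1/\lambda)$.

Both formulas give the relative asymptotics of $\delta$ when it is small, its limit in critical windows (Corollary~\ref{cor:critical}), and the exponential decay rate of $1-\delta$ in larger windows. We do not quantify the terms $o(1)$.

Several ideas in the proofs have a history. Almost cospherical configurations are the known source of instability of Delaunay triangulations \cite{BDG}. For Poisson points they were counted by Benjamini and Schramm \cite{BS}, who considered conformal changes of the metric and from whom we borrow the word \emph{defect}; see also \cite{SS}. For $d=2$ we use a likelihood ratio which rests on the spatial Markov property of Poisson hulls, as do the identities in \cite{BaR,BeR,LM}. We then establish local asymptotic normality in the sense of Le Cam \cite[Chapter~7]{vdV}. The score has infinite variance, and this produces the logarithm.

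\section{Preliminaries}

\subsection{Notation}

Throughout, $n:=d-1$. For $A\subset\RR^n$ we write $|A|$ for its Lebesgue measure and $[A]$ for its convex hull, and $\Delta_m$ denotes the volume of an $m$-simplex as a function of its vertices. The closed ball with centre $z$ and radius $r$ is $B(z,r)$, and $B_R:=B(o,R)$, $\kappa_n:=|B_1|$. For tuples $\bu$ of points of $\SS^{n-1}$, the symbol $\dint\bu$ refers to the product of spherical Lebesgue measures. The \emph{trace} of a tessellation in a window is the intersection of its skeleton with the window. We put $\EE[Y;A]:=\EE[Y\one_A]$. The letters $c,C$ stand for positive constants which do not depend on $\lambda$ and may change from line to line.

\subsection{Weighted points and flips}

Let $X\subset\RR^n$ be locally finite, with weights $h_x\ge0$. For affinely independent $x_0,\ldots,x_n\in X$ there is a unique function $p(v)=t-\|v-z\|^2$ with $p(x_i)=h_{x_i}$ for all $i$. We call it the \emph{paraboloid} of $[x_0,\ldots,x_n]$. This simplex is a cell of the dual Laguerre tessellation if
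\begin{equation}\label{eq:empty}
p(x)\le h_x\qquad\text{for all }x\in X.
\end{equation}
Equivalently, the cells are the projections of the lower facets of the convex hull of the \emph{lifted points} $(x,\|x\|^2+h_x)$. Zero weights give the Delaunay tessellation.

A \emph{circuit} is a tuple $S=(x_0,\ldots,x_{n+1})$, or the underlying set, any $n+1$ points of which are affinely independent. An \emph{orientation} of $S$ is one of the two vectors $\pm\alpha\in\RR^{n+2}$ with $\sum\alpha_i=0$, $\sum\alpha_ix_i=o$ and $\sum|\alpha_i|=1$. All $\alpha_i$ are non-zero, and when $S$ moves we let $\alpha$ vary smoothly with it. The polytope $[S]$ has exactly two triangulations with vertices in $S$, namely
\[
T(S,\alpha):=\bigl\{[S\setminus\{x_i\}]:\alpha_i>0\bigr\}
\]
and $T(S,-\alpha)$, see \cite{Lawson}. Passing from one to the other is a (bistellar) \emph{flip}. If $S$ is cospherical, then no point of $S$ lies in the convex hull of the others, so both triangulations have at least two cells.

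Put $\Theta_\alpha(S):=\sum\alpha_i\|x_i\|^2$. If $S$ has weights $h=(h_0,\ldots,h_{n+1})$ and $p_i$ is the paraboloid of $[S\setminus\{x_i\}]$, then
\begin{equation}\label{eq:circuit}
\alpha_i\bigl(h_i-p_i(x_i)\bigr)=\Theta_\alpha(S)+\ah,
\end{equation}
because $\alpha$ annihilates affine functions. In particular, $S$ is cospherical if and only if $\Theta_\alpha(S)=0$. We call $S$ \emph{reversed} if $\Theta_\alpha(S)<0<\Theta_\alpha(S)+\ah$ for one of its orientations. The Delaunay triangulation of $S$ is then $T(S,-\alpha)$, and the weighted one is $T(S,\alpha)$.

\subsection{Probabilistic tools}

Besides the multivariate Mecke equation \cite[Theorem~4.4]{LP} we use three standard results.
\begin{itemize}
\item The spherical Blaschke--Petkantschin formula \cite[Theorem~7.3.1]{SW}. The substitution $x_i=z+ru_i$, $0\le i\le n$, has the Jacobian $n!\,r^{n^2-1}\Delta_n(u_0,\ldots,u_n)$.
\item The Lov\'asz local lemma \cite[Lemma~5.1.1]{AS}. Suppose that each of $m$ events has probability at most $q$ and is independent of the family of all but at most $D\geq1$ of the others. If $q\le x(1-x)^D$ for some $x\in[0,1)$, then none of them occurs with probability at least $(1-x)^m$. If $qD\le1/4$, one may take $x=q(1+4qD)$.
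\item A central limit theorem \cite[Theorem~2.6]{CS}. Sums of centred $1$-dependent random variables, normalised to have variance one, converge to the standard normal law if the sum of the third absolute moments of the summands tends to zero.
\end{itemize}

\section{Model and results}

\subsection{The projected tessellation and the canonical coupling}

We identify $\HH^d$ with $\RR^n\times(0,\infty)$, with volume element $y^{-d}\,\dint v\,\dint y$. Let $X$ be a homogeneous Poisson point process of intensity $1/n$ in $\RR^n$, whose points carry independent marks $H_x$, and put
\[
h_x:=\lambda^2H_x,\qquad\text{where}\quad\PP(H_x>t)=t^{-n/2},\quad t\ge1.
\]
Then $\eta_\lambda:=\{(x,\sqrt{h_x}):x\in X\}$ is a Poisson point process of hyperbolic intensity $\lambda^{n}$ in the horoball $\{y\ge\lambda\}$, see \cite[Remark~12]{BGT}. Let $K_\lambda$ be its geodesic convex hull. The map $(v,y)\mapsto(v,\|v\|^2+y^2)$ turns geodesic segments into Euclidean ones, and hence $K_\lambda$ into the convex hull of the lifted points. By \cite[Theorems~1 and~3]{BGT}, $K_\lambda$ is almost surely a closed, locally finite polyhedron whose facets project to the dual Laguerre tessellation $\cD_\lambda$ of the weighted set $X$.

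From now on $\cS_\lambda$ is the skeleton of $\cD_\lambda$ and $\cS$ is the skeleton of the Delaunay tessellation of the same set $X$. We call this the \emph{canonical coupling} and put
\[
\bar\delta(\lambda,R):=\PP(\cS_\lambda\cap B_R\ne\cS\cap B_R)\ \ge\ \delta(\lambda,R).
\]

\subsection{Dimensions \texorpdfstring{$d\ge3$}{d>=3}}

Let $H_0,\ldots,H_{n+1}$ be independent marks. For $\bu=(u_0,\ldots,u_{n+1})\in(\SS^{n-1})^{n+2}$ define
\[
w(\bu):=\begin{cases}\frac23\sum_{i=0}^3\Delta_2\bigl((u_l)_{l\ne i}\bigr),&d=3,\\[1mm]
\EE\,\Delta_{n+1}\bigl((u_0,H_0),\ldots,(u_{n+1},H_{n+1})\bigr),&d\ge4,\end{cases}
\qquad
\eps:=\begin{cases}\lambda^2\log\frac1\lambda,&d=3,\\[1mm]\lambda^2,&d\ge4,\end{cases}
\]
and consider on $(0,\infty)\times(\SS^{n-1})^{n+2}$ the measure
\[
\mu(\dint r,\dint\bu):=\frac{n^{-(n+2)}}{2(n+2)}\,r^{n^2+n-3}e^{-\kappa_nr^n/n}\,w(\bu)\,\dint r\,\dint\bu.
\]
With independent uniform points $U_i$ of $\SS^{n-1}$, its total mass is
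\[
c_d:=\frac{n^{n-2/n}\,\kappa_n^{1+2/n}}{2(n+2)}\,\Gamma\Bigl(n+1-\frac2n\Bigr)\,\EE\,w(U_0,\ldots,U_{n+1})\in(0,\infty).
\]
Three uniform points of the unit circle span a triangle of mean area $3/(2\pi)$, so that $c_3=\frac{\pi^2}4\cdot\frac4\pi=\pi$.

The \emph{typical flip} is constructed as follows. Choose $(r,\bu)$ according to $\mu/c_d$, put $S_*:=r\bu$, and let $\alpha_*$ be a uniformly chosen orientation of $S_*$. Let $X_*$ be an independent copy of $X$ with the points in $B_r$ removed. The only non-simplicial cell of the Delaunay tessellation of $X_*\cup S_*$ is $[S_*]$. Subdividing it by $T(S_*,\pm\alpha_*)$ gives two triangulations $\cT^\pm$ of $\RR^n$.

A vertex $x$ of a triangulation is \emph{located} from a window $W$ if $x$ is the only common point of the affine hulls of those $(n-1)$-faces which contain $x$ and meet $W$. The flip is \emph{visible} in $W$ if $\cT^+$ and $\cT^-$ have different traces in $W$. It is \emph{detectable} in $W$ if, in addition, all points of $S_*$ are located from $W$ as vertices of $\cT^+$. Put
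\[
v_d(R):=\EE\,\bigl|\{z:\text{the flip is detectable in }B(z,R)\}\bigr|,
\]
and define $\bar v_d(R)$ in the same way with ``visible'' in place of ``detectable''. The flip is detectable in every ball containing $B_r$ and invisible in every ball missing $B_r$. Therefore
\begin{equation}\label{eq:vd}
0<\kappa_n\EE(R-r)_+^n\le v_d(R)\le\bar v_d(R)\le\kappa_n\EE(R+r)^n,
\end{equation}
and both functions equal $\kappa_nR^n+O(R^{n-1})$ as $R\to\infty$.

\begin{theorem}\label{thm:high}
Let $d\ge3$ and $R_0>0$. Then, as $\lambda\downarrow0$ and uniformly in $R\ge R_0$,
\begin{align*}
1-\delta(\lambda,R)&=\exp\bigl(-(1+o(1))\,c_d\,\eps\,v_d(R)\bigr),\\
1-\bar\delta(\lambda,R)&=\exp\bigl(-(1+o(1))\,c_d\,\eps\,\bar v_d(R)\bigr).
\end{align*}
\end{theorem}

Thus the canonical coupling always has the optimal order, and it has the optimal constant as soon as $R\to\infty$. The set on which it fails has a simple scaling limit.

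\begin{corollary}\label{cor:Poisson}
Let $d\ge3$. As $\lambda\downarrow0$, the random closed set $(c_d\eps)^{1/n}\operatorname{cl}(\cS_\lambda\triangle\cS)$ converges in distribution, in the Fell topology, to a homogeneous Poisson point process of intensity one in $\RR^n$.
\end{corollary}

\begin{remark}
By \cite[Corollary~19]{BGT}, the points of $X$ which are not vertices of $\cD_\lambda$ have an intensity of order $\lambda^{d-1}$. This is $o(\eps)$ for every $d\ge3$, so the loss of vertices plays no role in the rate of convergence.
\end{remark}

\subsection{The hyperbolic plane}

Let $d=2$. Then $\cS=X$, and $\cS_\lambda\subset X$ is the projection of the vertex set of $K_\lambda$. Denote by $a_x$ and $b_x$ the distances from $x\in X$ to its two neighbours, and by $K_0$ the ideal polygon with vertex set $X\cup\{\infty\}$. Put
\[
\Xi_R:=\vol_{\HH^2}\bigl(K_0\cap(B_R\times(0,\infty))\bigr)-\sum_{x\in X\cap B_R}\frac1{\sqrt{a_xb_x}},
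\qquad v_2(R):=\frac12\,\EE\,\bigl|\EE[\Xi_R\mid X\cap B_R]\bigr|.
\]

\begin{theorem}\label{thm:plane}
Let $d=2$.
\begin{itemize}
\item[(i)] For fixed $R>0$ we have $\delta(\lambda,R)\sim v_2(R)\,\lambda$ as $\lambda\downarrow0$, and $0<v_2(R)<\infty$.
\item[(ii)] If $\lambda\downarrow0$ and $R\to\infty$ in an arbitrary way, then
\[
1-\delta(\lambda,R)=2\Phi\Bigl(-(1+o(1))\frac{\sigma}{2}\Bigr),\qquad\text{where}\quad\sigma=\sigma(\lambda,R):=\lambda\sqrt R\,\log\min\{R,\lambda^{-2}\}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
In contrast, $\bar\delta(\lambda,R)\to1$ as soon as $\lambda R\to\infty$. Indeed, with probability at least $c\lambda$ both outer thirds of an interval of length $3$ contain a point of weight at most $1$, while the middle third contains a point of weight larger than $4$. The latter point is then not in $\cS_\lambda$, and disjoint intervals are independent.
\end{remark}

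\subsection{The critical window}

Together, the two theorems show exactly how far \eqref{eq:BGT} extends.

\begin{corollary}\label{cor:critical}
Let $d\ge2$, and let $R=R(\lambda)$ satisfy $\lambda^2(\log\frac1\lambda)^{(4-d)_+}R^{d-1}\to t\in[0,\infty]$ as $\lambda\downarrow0$. Then
\[
\delta(\lambda,R)\longrightarrow\begin{cases}2\Phi(\sqrt t)-1,&d=2,\\ 1-e^{-\pi^2t},&d=3,\\ 1-e^{-c_d\kappa_{d-1}t},&d\ge4.\end{cases}
\]
\end{corollary}

\section{Proofs}

\subsection{Defects}

In this and the next two subsections $n\ge2$. Put $\tau:=(\log\frac1\lambda)^{-1/2}$, and let $\lambda$ be so small that $\tau\le1$. A point is \emph{heavy} if its weight exceeds $\tau$. For a vector $h=(h_0,\ldots,h_{n+1})$ of independent weights we write $\bar h:=\max_ih_i$. Then
\begin{equation}\label{eq:weights}
\PP(h_0>\tau)=o(\eps),\qquad\EE[\bar h;\bar h\le\tau]=O(\eps),\qquad\EE[\ah;\bar h\le\tau]=0,
\end{equation}
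where the last identity holds for every orientation $\alpha$ by exchangeability. Moreover,
\begin{equation}\label{eq:w}
\eps^{-1}\,\EE\bigl[\Delta_{n+1}\bigl((u_0,h_0),\ldots,(u_{n+1},h_{n+1})\bigr);\bar h\le\tau\bigr]\longrightarrow w(\bu).
\end{equation}
For $n\ge3$ this follows from $\EE H_0<\infty$. For $n=2$ the volume differs from $\frac13\sum_ih_i\Delta_2((u_l)_{l\ne i})$ by at most a constant times the second largest weight. That weight has mean $O(\lambda^2)$, whereas $\EE[h_0;h_0\le\tau]=\lambda^2\log(\tau/\lambda^2)\sim2\eps$.

A \emph{defect} is a reversed circuit $S\subset X$ without heavy points which is the vertex set of two adjacent Delaunay cells of $X$. It is \emph{$k$-small} if the two cells can be chosen with circumradii at most $k$. Its \emph{centre} is the barycentre of $S$.

\begin{lemma}\label{lem:det}
Let $k\ge1$ and $z\in\RR^n$. Suppose that every open ball of radius $k$ centred in $B(z,5k)$ meets $X$, and that $B(z,6k)$ contains neither a heavy point nor the centre of a $k$-small defect. Then every Delaunay cell containing $z$ is a cell of $\cD_\lambda$. In particular, $z\notin\cS_\lambda\triangle\cS$.
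\end{lemma}

\begin{proof}
Put $B:=B(z,4k)$. A Delaunay cell meeting $B$ has circumradius at most $k$, since otherwise its circumball would contain a ball of radius $k$ centred in $B(z,5k)$. The cell therefore lies in $B(z,6k)$. Let $g$ be the function which is affine on each Delaunay cell and satisfies $g(x)=\|x\|^2+h_x$ for $x\in X$. Then
\[
0\le g(v)-\|v\|^2\le k^2+1\le2k^2,\qquad v\in B.
\]
The vertex set of two cells whose common facet meets $B$ is not reversed. By \eqref{eq:circuit}, $g$ is convex across this facet. Hence $g$ is convex on every segment in $B$ which avoids the $(n-2)$-faces, and by continuity it is convex on $B$.

Let $p(v)=t-\|v-z'\|^2$ be the paraboloid of a Delaunay cell containing $z$. Then $p(z)\ge0$, and convexity gives $p(v)\le g(v)-\|v\|^2\le2k^2$ on $B$. If $z'\notin B$, then $p$ would increase by more than $16k^2$ from $z$ to the point of $\partial B$ in the direction of $z'$. So $z'\in B$ and $t\le2k^2$. It follows that $\{p\ge0\}\subset B(z,2\sqrt2k)\subset B$. Thus \eqref{eq:empty} holds for the points of $X$ both inside and outside $B$.
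\end{proof}

\subsection{Configurations near a cospherical circuit}\label{sec:generic}

The cospherical circuits form a real analytic hypersurface $\cZ=\{\Theta_\alpha=0\}$ in the open set of all circuits. Indeed, by \eqref{eq:circuit}, at a circuit with circumcentre $z$ the gradient of $\Theta_\alpha$ with respect to $x_i$ is $2\alpha_i(x_i-z)\neq o$. Fix $R>0$. We call a pair $(S_0,X)$ with $S_0\in\cZ$ \emph{generic} if it has the following two properties.
\begin{itemize}
\item[(G1)] Any $n+1$ points of $X\cup S_0$ are affinely independent, $S_0$ is the only cospherical circuit in $X\cup S_0$, and no simplex with vertices in $X\cup S_0$ has distance exactly $R$ from $o$.
\item[(G2)] If an integer polynomial in the coordinates of $S_0$ and of finitely many points of $X$ vanishes, then it still vanishes after every sufficiently small perturbation of these points which keeps $S_0$ cospherical.
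\end{itemize}
Almost every pair is generic, with respect to surface measure on $\cZ$ and the law of $X$. For (G2), note that there are countably many such polynomials, and that on a connected analytic manifold a polynomial vanishes either identically or only on a null set.

Let $(S_0,X)$ be generic, and suppose that the circumball of $S_0$ misses $X$. For $S$ near $S_0$, let $\cT(S,\alpha)$ be the triangulation obtained from the Delaunay tessellation of $X\cup S_0$ by subdividing $[S_0]$ according to $T(S_0,\alpha)$ and then moving $S_0$ to $S$. Fix the marks $H_x$, $x\in X$. If $S$ is close to $S_0$, $\lambda$ is small and the weights of $S$ are at most $\tau$, then on $B_R\cup[S]$
\begin{equation}\label{eq:picture}
\begin{aligned}
&\text{the Delaunay tessellation of $X\cup S$ is $\cT(S,\alpha)$ if }\Theta_\alpha(S)>0,\\
&\text{the weighted tessellation of $X\cup S$ is $\cT(S,\alpha)$ if }\Theta_\alpha(S)+\ah>0.
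\end{aligned}
\end{equation}
To see this, note that only finitely many simplices are concerned. Their paraboloids vary continuously and are positive only on a bounded set, so that \eqref{eq:empty} has to be checked for finitely many points. By (G1) the inequality is strict in the limit for all non-vertices, except for the simplex $[S\setminus\{x_i\}]$ and the point $x_i$. That case is decided by \eqref{eq:circuit}.

The traces of $\cT(S,\alpha)$ and $\cT(S,-\alpha)$ in $B_R$ differ precisely if $B_R$ meets an interior $(n-1)$-face of one of the two triangulations of $[S]$. By (G1), neither this property nor the list of faces meeting $B_R$ depends on $S$ near $S_0$.

A \emph{node} of a point set is a point which is the intersection of $n$ hyperplanes, each spanned by $n$ points of the set.

\begin{lemma}\label{lem:nodes}
Let $(S_0,X)$ be generic, and fix finitely many hyperplanes spanned by points of $X\cup S_0$.
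\begin{itemize}
\item[(a)] The ranks of all subfamilies of their normal vectors, and the coincidences and affine dependences among the nodes they define, are unchanged when $S_0$ is replaced by a nearby circuit.
\item[(b)] No circuit of nodes other than $S_0$ is cospherical.
\item[(c)] If some of the hyperplanes pass through $x_i\in S_0$ and intersect in a flat of positive dimension, then this flat is not tangent to the circumsphere of $S_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For a circuit $S$ and $b\in\RR^n$ consider the symmetric matrix
\[
M_S(b):=\sum_i\frac{\alpha_i\,x_ix_i^{\mathsf T}}{1+\langle b,x_i\rangle}.
\]
The form $\sum\alpha_it_i^2$ on $\RR^{n+2}$ is non-degenerate, and the value vectors of affine functions on $S$ form the orthogonal complement of its isotropic vector $(1,\ldots,1)$. Hence $M_S(0)$ has rank $n$. For an invertible matrix $A$, the image of $S$ under the projective map $\phi(x)=Ax/(1+\langle b,x\rangle)$ has the affine dependence $(\alpha_i(1+\langle b,x_i\rangle))_i$. Consequently $M_S(b)$ has rank $n$ wherever it is defined, and $\phi(S)$ is cospherical if and only if $\operatorname{tr}(A^{\mathsf T}A\,M_S(b))=0$.

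(a) The degeneracies in question are described by integer polynomials and are invariant under invertible linear maps. Those absent at $S_0$ are absent nearby. Since $M_{S_0}(0)\ne0$, every circuit near $S_0$ is made cospherical by a linear map near the identity. By (G2), those present at $S_0$ are therefore present nearby.

(b) Let $S'$ be a cospherical circuit of nodes. Projective maps take nodes to nodes, so by (G2) the circuit $\phi(S')$ is cospherical whenever $\phi$ is near the identity and $\phi(S_0)$ is cospherical. Varying $A$, we see that $M_{S'}(b)$ and $M_{S_0}(b)$ are linearly dependent for small $b$. As they are rational in $b$, this holds wherever both are defined. Suppose that $x_i\in S_0\setminus S'$, and note that $x_i\ne o$ by (G2). Choose $b_0$ such that $1+\langle b_0,\cdot\rangle$ vanishes at $x_i$ and at no other point of $S_0\cup S'$. As $b\to b_0$, the matrix $(1+\langle b,x_i\rangle)M_{S_0}(b)$ tends to a matrix of rank one, whereas $M_{S'}(b_0)$ has rank $n\ge2$. This is a contradiction.

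(c) Let $i=0$, and suppose that the flat is tangent. By (G2), applied to linear images of the configuration, it is tangent at $x_0$ to every ellipsoid through $S_0$ near the circumsphere. By linearity, every polynomial of degree at most two which vanishes on $S_0$ has zero derivative at $x_0$ along the flat. Let $t_0,\ldots,t_n$ be the barycentric coordinates with respect to $x_0,\ldots,x_n$, each rescaled to equal $1$ at $x_{n+1}$. The polynomials $t_0t_l-t_1t_2$, $1\le l\le n$, vanish on $S_0$ and have linearly independent gradients at $x_0$. So the flat is a point, a contradiction.
\end{proof}

We can now count defects. Let $\cN(A)$ be the total number of heavy points and centres of defects in a Borel set $A\subset\RR^n$.

\begin{lemma}\label{lem:Palm}
\begin{itemize}
\item[(a)] If $G$ is an event which depends only on the unmarked process $X$ and is preserved under deletion of points, then $\EE[\cN(A);G]\le C\eps|A|\,\PP(G)^{1/2}$, where $C$ depends only on $d$.
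\item[(b)] Let $\psi_\lambda(S,X)\in[-1,1]$ be a measurable function of a weighted set $X$ and a circuit $S\subset X$, which vanishes unless the centre of $S$ lies in a fixed bounded set. Suppose that, for almost every pair $(S_0,X)$ with empty circumball and both orientations $\alpha$,
\[
\psi_\lambda(S,X\cup S)\longrightarrow\psi(S_0,\alpha,X)
\]
as $\lambda\downarrow0$ and $S\to S_0$ subject to $\bar h\le\tau$ and $\Theta_\alpha(S)<0<\Theta_\alpha(S)+\ah$. Then
\[
\eps^{-1}\,\EE\sum_{S\text{ defect}}\psi_\lambda(S,X)\longrightarrow c_d\,\EE\int_{\RR^n}\psi(S_*+z,\alpha_*,X_*+z)\,\dint z.
\]
\end{itemize}
In particular, $\EE\,\cN(A)=(c_d+o(1))\eps|A|$, where $o(1)$ does not depend on $A$.
\end{lemma}

\begin{proof}
Let $j(S)$ be the number of Delaunay cells with all vertices in $S$. A defect can be enumerated in $(n+1)!\,j(S)$ ways such that $[x_0,\ldots,x_n]$ is a Delaunay cell. We apply the Mecke equation to these tuples and substitute $x_i=z+ru_i$ for $i\le n$ and $x_{n+1}=z+su_{n+1}$. With $\Delta:=\Delta_n(u_0,\ldots,u_n)$ this gives
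\begin{equation}\label{eq:Mecke}
\EE\sum_{S\text{ defect}}\psi_\lambda(S,X)=\frac{n^{-(n+2)}}{n+1}\iiint r^{n^2-1}\Delta\int_r^\infty s^{n-1}\,\EE\Bigl[\frac{\psi_\lambda(S,X\cup S)}{j(S)};F\Bigr]\dint s\,\dint z\,\dint r\,\dint\bu.
\end{equation}
Here $F$ is the event that $S$ is a defect and $[x_0,\ldots,x_n]$ a Delaunay cell of $X\cup S$.

Orient $S$ so that $\alpha_{n+1}<0$. Then $\Theta_\alpha(S)=\alpha_{n+1}(s^2-r^2)$, and $S$ is reversed if and only if
\begin{equation}\label{eq:reversed}
s^2-r^2<\ah/|\alpha_{n+1}|.
\end{equation}
Cramer's rule gives $|\alpha_i/\alpha_{n+1}|\le Cs/(r\Delta)$. Hence \eqref{eq:reversed} implies
\begin{equation}\label{eq:shell}
s-r\le C\bar h/(r\Delta).
\end{equation}
On $F$ there is a second Delaunay cell with vertices in $S$, and its circumradius is at least $(s-r)/2$. So one of the $n+2$ circumballs determined by $S$ has radius at least $s/3$ and no point of $X$ in its interior. This event has probability at most $Ce^{-cs^n}$ and is independent of the weights of $S$.

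For (a), the probability of its intersection with $G$ is at most $Ce^{-cs^n}\PP(G)^{1/2}$ by the Cauchy--Schwarz inequality. The $z$-integration gives the factor $|A|$, and $\Delta$ cancels against \eqref{eq:shell}. By \eqref{eq:weights} the defects contribute at most $C\eps|A|\,\PP(G)^{1/2}\int_0^\infty r^{n^2-2}e^{-cr^n}\dint r$. By the Mecke equation the heavy points contribute at most $|A|\,\PP(h_0>\tau)\PP(G)$.

In (b) we have $\|z\|\le C+s$ wherever $\psi_\lambda\ne0$. The same estimates then bound the integrand of the outer triple integral in \eqref{eq:Mecke} by $C\eps r^{n^2-2}e^{-c(r^n+\|z\|^n)}$. By dominated convergence we may fix $(z,r,\bu)$. Put $S_0:=z+r\bu$. By \eqref{eq:shell}, $S\to S_0$ uniformly in $\bar h\le\tau$. With $\alpha$ now evaluated at $S_0$, the set of $s>r$ satisfying \eqref{eq:reversed} has measure
\[
\frac{\ah_+}{2r|\alpha_{n+1}|}+O(\bar h^2).
\]
The error term has truncated mean $O(\tau\eps)=o(\eps)$. Further, $\Delta\,|\ah/\alpha_{n+1}|$ is $n+1$ times the volume in \eqref{eq:w}, and by \eqref{eq:weights} the positive part of $\ah$ carries half of its truncated absolute mean.

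If $X$ meets $B(z,r)$, then almost surely $F$ fails eventually. Otherwise \eqref{eq:picture} shows that eventually $F$ holds for every reversed $S$ with $\bar h\le\tau$, and that $j(S)=\#\{i:\alpha_i<0\}$. After division by $\eps$, the expression \eqref{eq:Mecke} therefore converges to
\[
\frac{n^{-(n+2)}}4\iiint r^{n^2+n-3}e^{-\kappa_nr^n/n}w(\bu)\sum_{\alpha}\frac{\one\{\alpha_{n+1}<0\}}{\#\{i:\alpha_i<0\}}\,\EE\,\psi\bigl(S_0,\alpha,X\setminus B(z,r)\bigr)\,\dint z\,\dint r\,\dint\bu,
\]
where the sum runs over both orientations of $S_0$. Averaging over the permutations of $\bu$ replaces the fraction by $1/(n+2)$, and (b) follows from the definition of $\mu$. The last assertion follows from (b), \eqref{eq:weights} and stationarity.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:high} and Corollary~\ref{cor:Poisson}}

Write $D$ for the event $\{\cS_\lambda\cap B_R\ne\cS\cap B_R\}$, so that $\bar\delta(\lambda,R)=\PP(D)$.

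\paragraph{Step 1: Localisation.}
Let $G_k$ be the event that some open ball of radius $k$ centred in $B_{R+5k}$ misses $X$. Covering $B_{R+5k}$ by balls of radius $k/2$ shows that $\PP(G_k)\le C(R+k)^ne^{-ck^n}$. Given an integer $k_0\ge1$, consider the first integer $k\ge k_0$ for which $G_k$ fails. By Lemma~\ref{lem:det}, $D$ implies $\cN(B_{R+6k})\ge1$, and $G_{k-1}$ occurs if $k>k_0$. Hence Lemma~\ref{lem:Palm}(a) yields
\begin{equation}\label{eq:local}
\PP(D)\le\EE[\cN(B_{R+6k_0});D]+C\eps\sum_{k\ge k_0}(R+k)^{2n}e^{-ck^n},
\end{equation}
with constants depending only on $d$.

\paragraph{Step 2: Growing windows, the canonical coupling.}
Let $\lambda\downarrow0$ and $R\to\infty$. We claim that
\begin{equation}\label{eq:agree}
1-\bar\delta(\lambda,R)\ge\exp\bigl(-(1+o(1))c_d\eps|B_R|\bigr).
\end{equation}
If $R\le\log^2\frac1\lambda$, take $k_0=\lceil\sqrt R\,\rceil$ in \eqref{eq:local}. The series is bounded, so $\PP(D)\le(1+o(1))c_d\eps|B_R|$. The right-hand side tends to zero, and \eqref{eq:agree} follows.

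If $R>\log^2\frac1\lambda$, take $k=\log\frac1\lambda$. For $z\in\mathbb Z^n$ let $F_z$ be the event that $z+[0,1)^n$ contains a heavy point, the centre of a $k$-small defect, or the centre of an open ball of radius $k$ missing $X$. Since $n\ge2$,
\[
\PP(F_z)\le(c_d+o(1))\eps+e^{-\kappa_n(k-\sqrt n)^n/n}=(c_d+o(1))\eps.
\]
The event $F_z$ depends only on the weighted points within distance $4k+\sqrt n$ of $z$. It is thus independent of all but $O(k^n)$ of the others, and $k^n\eps\to0$. There are $(1+o(1))|B_R|$ lattice points within distance $6k+\sqrt n$ of $B_R$. If none of their events occurs, then $D$ fails by Lemma~\ref{lem:det}. The local lemma now gives \eqref{eq:agree}.

\paragraph{Step 3: Growing windows, arbitrary couplings.}
For a cube $Q$, let $A_Q$ be the event that there is a reversed circuit $(x_0,\ldots,x_{n+1})$ in $X\cap Q$ such that
\begin{itemize}
\item the closed circumball of $x_0,\ldots,x_n$ lies in $\inter Q$ and contains no further point of $X$;
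\item $h_{x_i}<\operatorname{dist}\bigl(x_i,(X\setminus\{x_i\})\cup Q^c\bigr)^2$ for $0\le i\le n$.
\end{itemize}
This event depends only on the weighted points in $Q$. The second condition gives $h_{x_i}-\|x-x_i\|^2<h_x$ for all $x\in X\setminus\{x_i\}$. So the lift of $x_i$ is an exposed point of the lifted hull, and $x_0,\ldots,x_n$ are vertices of $\cD_\lambda$. By \eqref{eq:circuit} they do not span a cell of $\cD_\lambda$.

On $A_Q$, therefore, $\cD_\lambda$ has $n+1$ vertices which do not span a cell although their circumball lies in $\inter Q$ and contains no other vertex. This can be read off from the trace in $Q$, and it never happens in a Delaunay tessellation. If $B_R$ contains $m$ disjoint translates of $Q$, it follows that
\[
1-\delta(\lambda,R)\le(1-\PP(A_Q))^m.
\]
Let $\psi_\lambda(S,X)$ be the indicator that $S$ is the only reversed circuit in $X\cap Q$ and satisfies the two conditions in some order. Then $\sum_S\psi_\lambda(S,X)\le\one_{A_Q}$. Near a generic pair, each of the finitely many other circuits in $Q$ has $\Theta$ bounded away from zero, while all weights in $Q$ tend to zero. So Lemma~\ref{lem:Palm}(b) applies, and the limit $\psi$ is the indicator that the circumball of $S_0$ lies in $Q$. If $Q$ has side length $\ell$, we obtain $\liminf\eps^{-1}\PP(A_Q)\ge c_d\,\EE(\ell-2r)_+^n$. We take $m\sim|B_R|/\ell^n$ and afterwards let $\ell\to\infty$. Together with \eqref{eq:agree} and $\delta\le\bar\delta$ this gives
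\begin{equation}\label{eq:growing}
-\log(1-\delta(\lambda,R))\sim-\log(1-\bar\delta(\lambda,R))\sim c_d\eps|B_R|,\qquad\lambda\downarrow0,\ R\to\infty.
\end{equation}

\paragraph{Step 4: Fixed windows, the canonical coupling.}
Now fix $R$. By \eqref{eq:picture}, $\one_D$ converges in the sense of Lemma~\ref{lem:Palm}(b) to the indicator that the flip is visible in $B_R$. Applying the lemma in \eqref{eq:local} and then letting $k_0\to\infty$, we get $\limsup\eps^{-1}\PP(D)\le c_d\bar v_d(R)$.

Let $\chi$ be a symmetric continuous function on the set of circuits, with values in $[0,1]$ and compact support. Let $Q$ be a cube containing all circuits of the support. Put $\Sigma:=\sum_{S\text{ defect}}\chi(S)$, and let $\Sigma'$ be the same sum restricted to those $S$ which are the only reversed circuit in $X\cap Q$. Then $\Sigma'\le\min\{1,\Sigma\}$. By Lemma~\ref{lem:Palm}(b), $\eps^{-1}\EE[\Sigma;D]$ and $\eps^{-1}\EE[\Sigma';D]$ have the same limit, which tends to $c_d\bar v_d(R)$ as $\chi\uparrow1$. Hence $\bar\delta(\lambda,R)\sim c_d\eps\bar v_d(R)$. Since $|1-\Sigma|\le(1-\Sigma')+(\Sigma-\Sigma')$, we also have
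\begin{equation}\label{eq:one}
\lim_{\chi\uparrow1}\ \limsup_{\lambda\downarrow0}\ \eps^{-1}\,\EE\bigl[|1-\Sigma|;D\bigr]=0.
\end{equation}

\paragraph{Step 5: Fixed windows, a lower bound for $\delta$.}
A trace in $B_R$ determines the affine hulls of the $(n-1)$-faces which meet $\inter B_R$. Let $E_\lambda$ be the set of traces for which the nodes defined by these hyperplanes include an oriented circuit $(S',\alpha')$ with two properties: $-\tau\le\Theta_{\alpha'}(S')<0$, and on $[S']\cap B_R$ the trace coincides with the skeleton of $T(S',\alpha')$. Put
\[
g_\lambda:=\one\{\cS_\lambda\cap B_R\in E_\lambda\}-\one\{\cS\cap B_R\in E_\lambda\}.
\]
We determine the limit of $g_\lambda$ in the sense of Lemma~\ref{lem:Palm}(b). Near a generic pair the two traces are those of $\cT(S,\alpha)$ and $\cT(S,-\alpha)$, and $-\tau\le\Theta_\alpha(S)<0$. If the flip is not visible, then $g_\lambda=0$. Suppose that it is visible. By Lemma~\ref{lem:nodes}(a) and (b), $\Theta$ is bounded away from zero on the finitely many relevant circuits of nodes other than $S$. So eventually $(S,\alpha)$ is the only candidate for $(S',\alpha')$. By visibility the trace of $\cT(S,-\alpha)$ is not in $E_\lambda$. The trace of $\cT(S,\alpha)$ is in $E_\lambda$ precisely if all points of $S$ are located from $B_R$, because by (G1) the affine hull of a face contains $x_i$ only if $x_i$ is a vertex of that face.

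Thus $g_\lambda$ converges to the indicator that the flip is detectable. Since $\delta(\lambda,R)\ge\EE g_\lambda\ge\EE[\Sigma g_\lambda]-\EE[|1-\Sigma|;D]$, Lemma~\ref{lem:Palm}(b) and \eqref{eq:one} give $\liminf\eps^{-1}\delta(\lambda,R)\ge c_dv_d(R)$.

\paragraph{Step 6: Fixed windows, an upper bound for $\delta$.}
We show that the remaining flips cancel in pairs. Choose an indicator function $f_\lambda$ of the trace in $B_R$ with $\delta(\lambda,R)=\EE[f_\lambda(\cS_\lambda)-f_\lambda(\cS)]$. By \eqref{eq:one} it suffices to estimate $\EE[\Sigma\,(f_\lambda(\cS_\lambda)-f_\lambda(\cS))]$. By the Mecke equation this equals $\EE I_\lambda(X)$, where
\[
I_\lambda(X):=\frac{n^{-(n+2)}}{(n+2)!}\int\chi(S)\,\EE_h\bigl[f_\lambda(\cS_\lambda)-f_\lambda(\cS);\,S\text{ is a defect}\bigr]\,\dint S.
\]
Here the skeletons are those of $X\cup S$, and $\EE_h$ averages over the weights of $S$. Define $J_\lambda(X)$ in the same way, with the difference replaced by the indicator that $D$ occurs and that all points of $S$ are vertices of the weighted tessellation located from $B_R$. By Lemmas~\ref{lem:nodes}(a) and~\ref{lem:Palm}(b), $\lim\eps^{-1}\EE J_\lambda(X)\le c_dv_d(R)$.

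A reversed circuit satisfies $|\Theta_\alpha(S)|\le\bar h$, and $\Theta_\alpha$ has non-zero gradient on $\cZ$. By \eqref{eq:weights}, $|I_\lambda|+J_\lambda\le C\eps$ with $C$ depending only on $\chi$. By Fatou's lemma it is therefore enough to prove that, for almost every marked set $X$,
\begin{equation}\label{eq:IJ}
I_\lambda(X)\le J_\lambda(X)+o(\eps).
\end{equation}
For the same reason, a compact subset $\mathcal K$ of the support of $\chi$ contributes to $\limsup\eps^{-1}(|I_\lambda|+J_\lambda)$ at most a constant times the surface measure of $\mathcal K\cap\cZ$. Almost every $S_0\in\cZ$ forms a generic pair with $X$. Using a partition of unity, we may thus assume in \eqref{eq:IJ} that $\chi$, no longer symmetric, is supported in an arbitrarily small neighbourhood of such an $S_0$.

If the circumball of $S_0$ meets $X$, or if the flip is not visible, then $I_\lambda=J_\lambda=0$ for small $\lambda$. Otherwise \eqref{eq:picture} shows that, up to the constant factor, $I_\lambda$ is the sum over both orientations $\alpha$ of
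\begin{equation}\label{eq:term}
\int\chi(S)\,f_\lambda(\cT(S,\alpha))\,\EE\bigl[\one\{\Theta_\alpha(S)+\ah>0\}-\one\{\Theta_\alpha(S)>0\};\bar h\le\tau\bigr]\,\dint S.
\end{equation}
If all points of $S_0$ are located in $\cT(S_0,\alpha)$, we bound \eqref{eq:term} by
\[
\int\chi(S)\,\PP\bigl(\Theta_\alpha(S)<0<\Theta_\alpha(S)+\ah,\ \bar h\le\tau\bigr)\,\dint S,
\]
which is the contribution of this orientation to $J_\lambda$.

Suppose instead that $x_i$ is not located. The affine hulls of the $(n-1)$-faces which contain $x_i$ and meet $B_R$ intersect in a flat of positive dimension, which is $\RR^n$ if there is no such face. By Lemma~\ref{lem:nodes}(a) and (c), near $S_0$ there is a smooth vector field which moves only $x_i$, in a direction within this flat, and along which $\Theta_\alpha$ has non-zero derivative. Its flow preserves the affine hulls of all $(n-1)$-faces meeting $B_R$. Since $B_R$ is convex, its intersection with a cell meeting it is cut out by the halfspaces of those facets of the cell which meet $B_R$. Hence the flow preserves the trace of $\cT(S,\alpha)$.

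We use the coordinates $(t,y)$, where $t=\Theta_\alpha(S)$ and $y\in\cZ$ is the point at which the flow line through $S$ meets $\cZ$. Then $f_\lambda(\cT(S,\alpha))$ depends only on $y$. Let $\tilde\chi$ be the product of $\chi$ and the Jacobian. Uniformly in $y$, as $\bar h\to0$,
\[
\int\tilde\chi(t,y)\bigl(\one\{t+\langle\alpha(t,y),h\rangle>0\}-\one\{t>0\}\bigr)\,\dint t=\tilde\chi(0,y)\langle\alpha(0,y),h\rangle+o(\bar h).
\]
By \eqref{eq:weights}, the truncated mean of the right-hand side is $o(\eps)$. So \eqref{eq:term} is $o(\eps)$, which proves \eqref{eq:IJ}. With Step~5 we conclude that $\delta(\lambda,R)\sim c_d\eps v_d(R)$.

\paragraph{Step 7: Conclusion.}
The functions $v_d$ and $\bar v_d$ are continuous by dominated convergence, since for almost every $z$ no face of $\cT^\pm$ has distance exactly $R$ from $z$. As $\delta$ and $\bar\delta$ are monotone in $R$, the asymptotics of Steps~4--6 are uniform on compact subsets of $(0,\infty)$. Together with \eqref{eq:growing} and \eqref{eq:vd}, this proves Theorem~\ref{thm:high}.\qed

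\begin{proof}[Proof of Corollary~\ref{cor:Poisson}]
Let $A$ be a finite union of bounded open boxes. The second part of Step~2, and Step~3, apply without change to the window $(c_d\eps)^{-1/n}A$. So the rescaled set misses $A$ with probability tending to $e^{-|A|}$. By approximation from inside and outside, the same holds for every compact set whose boundary has measure zero. This is the required convergence of capacity functionals, see \cite[Theorem~1.7.7]{Mol}.
\end{proof}

\subsection{The likelihood ratio in the hyperbolic plane}

From now on $d=2$. By stationarity we may replace $B_R$ by $W:=[0,T]$, where $T:=2R$. Write $C(W):=W\times[\lambda,\infty)$.

\begin{lemma}\label{lem:density}
The law of $\cS_\lambda\cap W$ has the density $L:=\EE[\widehat L\mid X\cap W]$ with respect to the law of $X\cap W$, where
\[
\widehat L:=\EE\Bigl[\one\{X\cap W\subset\cS_\lambda\}\,\exp\bigl(\lambda\vol_{\HH^2}(K_\lambda\cap C(W))\bigr)\Bigm|X\Bigr].
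\]
\end{lemma}

\begin{proof}
Let $\eta'$ be the part of $\eta_\lambda$ outside $C(W)$. For a finite set $P\subset C(W)$ let $K'$ be the geodesic convex hull of $\eta'\cup P$. Removing finitely many non-extreme points does not change a convex hull. Hence the vertices in $C(W)$ of the hull of $\eta_\lambda\cup P$ are exactly the points of $P$ if and only if all points of $P$ are vertices of $K'$ and $\eta_\lambda\cap C(W)\subset K'$. Given $\eta'$, the last event has probability $\exp(-T+\lambda\vol_{\HH^2}(K'\cap C(W)))$. Let $\Lambda$ be the intensity measure of $\eta_\lambda$ on $C(W)$, which has total mass $T$. For a measurable function $f\ge0$ of the projected points, the Mecke equation gives
\[
\EE f(\cS_\lambda\cap W)=\sum_{m\ge0}\frac{e^{-T}}{m!}\int f(P)\,\EE\bigl[\one\{\text{all points of $P$ are vertices of }K'\}\,e^{\lambda\vol_{\HH^2}(K'\cap C(W))}\bigr]\,\Lambda^m(\dint P).
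\]
The right-hand side is an expectation over $P=\eta_\lambda\cap C(W)$, and equals $\EE[f(X\cap W)\widehat L]$.
\end{proof}

Put $Y(a,b):=(ab)^{-1/2}$. If $x$ is the only point of $X$ in $(x-a,x+b)$, then
\begin{equation}\label{eq:safe}
h_x<ab\quad\Longrightarrow\quad x\in\cS_\lambda,
\end{equation}
because the paraboloid $v\mapsto(v-x+a)(x+b-v)$ exceeds the weight at $x$ and at no other point of $X$. The condition $h_x<ab$ fails with probability $\min\{1,\lambda Y(a,b)\}$. In the opposite direction, $x\notin\cS_\lambda$ if $x-a$ and $x+b$ belong to $X$ and
\begin{equation}\label{eq:concave}
h_x\ge ab+\xi,\qquad\text{where}\quad\xi:=\frac{b\,h_{x-a}+a\,h_{x+b}}{a+b}.
\end{equation}
Indeed, $ab+\xi$ is the squared height above $x$ of the geodesic through the two other points. The probability of \eqref{eq:concave} is $\beta(a,b):=\lambda\,\EE(ab+\xi)^{-1/2}$. Since $\PP(\xi>t)\le2\lambda t^{-1/2}$,
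\begin{equation}\label{eq:beta}
0\le\lambda Y(a,b)-\beta(a,b)=\frac\lambda2\int_0^\infty\frac{\PP(\xi>t)}{(ab+t)^{3/2}}\,\dint t\le2\lambda^2Y(a,b)^2.
\end{equation}

The next lemma is the core of the planar case. Since $\EE L=1$, a one-sided estimate will be enough.

\begin{lemma}\label{lem:LAN}
Let $\lambda\downarrow0$ and $R\to\infty$ in such a way that $\sigma=\sigma(\lambda,R)$ stays bounded. There are random variables $Z$, determined by $X\cap W$, bounded in $L^2$ and converging to the standard normal law, such that for every fixed $K\ge1$
\[
\EE\bigl(\min\{e^{\sigma Z-\sigma^2/2},K\}-L\bigr)_+=o(\sigma).
\]
\end{lemma}

\begin{proof}
Eventually $R\le\lambda^{-2}$, so that $\sigma^2\sim\frac12\lambda^2T\log^2T$. Let $x_1<x_2<\ldots$ be the positive points of $X$, put $x_0:=0$ and $a_i:=x_i-x_{i-1}$, and let $N:=\min\{i:x_i>T\}$. The $a_i$ are independent standard exponential variables, and $N-1$ is Poisson distributed with mean $T$. Write $Y_i:=Y(a_i,a_{i+1})$.

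\medskip\noindent\textbf{Step 1: An exact centring.}
Let $A(a)\in[0,\pi]$ be the mean area of the hyperbolic triangle with vertices $(0,\sqrt{h})$, $(a,\sqrt{h'})$ and $\infty$, for independent weights $h,h'$. Integrating the area element above the geodesic side gives $\lambda A(a)=\int_0^a\beta(v,a-v)\,\dint v$. Multiplying by $e^{-a}$ and integrating, we obtain $\lambda\EE A(a_1)=\EE\beta(a_1,a_2)$. Thus
\[
f_i:=\beta(a_i,a_{i+1})+\lambda(\pi-A(a_i))
\]
has mean exactly $\lambda\pi$. By \eqref{eq:beta},
\begin{equation}\label{eq:f}
0\le f_i\le q_i:=\lambda(Y_i+\pi),\qquad|f_i-\lambda Y_i|\le\lambda\pi+2\lambda^2Y_i^2.
\end{equation}

\medskip\noindent\textbf{Step 2: A lower bound for $\widehat L$.}
We condition on $X$. For $1<i<N$ let $A_i$ be the area of the triangle spanned by $\infty$ and the points of $\eta_\lambda$ above $x_{i-1}$ and $x_i$. These triangles lie in $K_\lambda\cap C(W)$ and do not overlap. Take further independent standard exponential variables $e_i$. For $1<i<N$ let $F_i$ be the event that \eqref{eq:concave} holds for $x_i$ and its two neighbours, or that $e_i\le\lambda(\pi-A_i)$. For $i\in\{1,N\}$ let $F_i:=\{h_{x_i}\ge a_ia_{i+1}\}$. If no $F_i$ occurs, then $x_1,x_N\in\cS_\lambda$ by \eqref{eq:safe}, and the lifted points between them form a strictly convex chain. Then $X\cap W\subset\cS_\lambda$. Therefore
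\[
\widehat L\ge e^{\lambda\pi(N-2)}\prod_{i\le N}(1-r_i'),\qquad r_i':=\PP(F_i\mid X,F_1^c,\ldots,F_{i-1}^c).
\]
The probabilities $r_i:=\PP(F_i\mid X)$ satisfy $r_i\le f_i$ for $1<i<N$ and $r_i\le\lambda Y_i$ for $i\in\{1,N\}$. In all cases $r_i\le q_i$. As $F_i$ is independent of $(F_l)_{l\le i-3}$, we have
\[
r_i'\le\frac{r_i}{(1-r_{i-1}')(1-r_{i-2}')},
\]
where quantities with index less than one are zero. On the event $G:=\{q_i\le1/8\text{ for all }i\le N\}$, induction gives $r_i'\le2q_i$, and then $r_i'\le r_i+4q_i(q_{i-1}+q_{i-2})\le1/4$. On $[0,1/4]$ the function $-\log(1-t)$ is $2$-Lipschitz and at most $t+t^2/2+t^3$. So on $G$,
\begin{equation}\label{eq:logL}
\log\widehat L\ge-\sum_{i\le N}(f_i-\lambda\pi)-\sum_{i\le N}\Bigl(\frac{q_i^2}2+q_i^3+8q_i(q_{i-1}+q_{i-2})\Bigr)-\lambda(2\pi+Y_1+Y_N).
\end{equation}
We have $\EE Y_1=\pi$. Also $\EE Y_N\le\pi$, since $a_N\ge x_N-T$, and $x_N-T$ and $a_{N+1}$ are independent standard exponential variables. Hence the last term has mean $O(\lambda)=o(\sigma)$.

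\medskip\noindent\textbf{Step 3: Truncation.}
Put $M:=\sqrt{T\log T}$, so that $\lambda M=o(\sigma)$. Let $\bar Y_i:=\min\{Y_i,M\}$ and $\bar q_i:=\lambda(\bar Y_i+\pi)$. Since $\PP(a_1a_2<t)\sim t\log(1/t)$ as $t\downarrow0$, we have $\PP(Y_1>y)\sim2y^{-2}\log y$. It follows that
\begin{equation}\label{eq:moments}
\EE\bar Y_1^2\sim2\log^2M\sim\frac{\sigma^2}{\lambda^2T},\qquad\EE\bar Y_1^4=O(M^2\log M),\qquad\EE[Y_1;Y_1>M]=O\Bigl(\frac{\log M}M\Bigr).
\end{equation}
Conditioning on $a_2$ gives $\EE\bar Y_1\bar Y_2\le\EE\min\{M^2,\pi/a_2\}=O(\log M)$.

The event $\{i\le N\}$ is determined by $a_1,\ldots,a_{i-1}$. So $\EE\sum_{i\le N}\varphi_i=(T+1)\EE\varphi_1$ whenever $\varphi_i=\varphi(a_i,a_{i+1},\ldots)\ge0$. Further, if $\varphi_i=\varphi(a_i,a_{i+1})$ is centred and $\epsilon_i\in\{-1,0,1\}$ is determined by $a_1,\ldots,a_{i-1}$, then the terms $\epsilon_i\varphi_i$ with non-adjacent indices are orthogonal, and hence
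\begin{equation}\label{eq:orth}
\EE\Bigl(\sum_i\epsilon_i\varphi_i\Bigr)^2\le3\,\EE\varphi_1^2\ \EE\sum_i|\epsilon_i|.
\end{equation}

The variable $B:=\sum_{i\le N}(q_i-\bar q_i)$ has mean $O(\lambda T\log M/M)=o(\sigma)$. Eventually $G^c\subset\{B>1/16\}$, so $\PP(G^c)=o(\sigma)$. On $G$, replacing $q_i$ by $\bar q_i$ in the second sum of \eqref{eq:logL} changes it by $O(B)$. After this replacement the mixed terms have mean $O(\lambda^2T\log T)=o(\sigma^2)$, and the cubic terms have mean $O(\lambda M\sigma^2)=o(\sigma^2)$. By \eqref{eq:moments}, \eqref{eq:orth} and $\EE|N-T|=O(\sqrt T)$,
\[
\EE\Bigl|\sum_{i\le N}\bar q_i^2-\sigma^2\Bigr|=O\bigl(\lambda^2\sqrt{TM^2\log M}\bigr)+o(\sigma^2)=o(\sigma^2).
\]
In the first sum of \eqref{eq:logL} we split $f_i-\lambda\bar Y_i$ according to whether $Y_i\le M$ or not. We centre both parts, and apply \eqref{eq:orth} to the first and a first moment bound to the second. By \eqref{eq:f} and \eqref{eq:moments},
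\[
\EE\Bigl|\sum_{i\le N}(f_i-\lambda\pi)-\lambda\sum_{i\le N}(\bar Y_i-\EE\bar Y_1)\Bigr|
=O\Bigl(\sqrt{T(\lambda^2+\lambda^4M^2\log M)}+\lambda T\frac{\log M}M\Bigr)=o(\sigma).
\]
Now define
\[
Z:=-\frac\lambda\sigma\sum_{i\le N-2}(\bar Y_i-\EE\bar Y_1),
\]
which is determined by $X\cap W$. The two omitted summands change $\sigma Z$ by at most $2\lambda M=o(\sigma)$. We have shown that $\log\widehat L\ge\sigma Z-\sigma^2/2-\mathcal E$ on $G$, where $\mathcal E\ge0$ has mean $o(\sigma)$. Consequently
\[
\bigl(\min\{e^{\sigma Z-\sigma^2/2},K\}-\widehat L\bigr)_+\le K(\one_{G^c}+\mathcal E),
\]
and Jensen's inequality gives the asserted estimate for $L$.

\medskip\noindent\textbf{Step 4: Asymptotic normality.}
By \eqref{eq:orth} with $\epsilon_i=\one\{i\le N\}-\one\{i\le T\}$, summing over $i\le T$ in the definition of $Z$ changes it by $o(1)$ in $L^2$. The new sum has centred $1$-dependent terms. Its variance tends to one by \eqref{eq:moments}, since the covariances of neighbouring $\bar Y_i$ are $O(\log M)$. The sum of the third absolute moments of its terms is $O(\lambda M/\sigma)=o(1)$. The central limit theorem completes the proof.
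\end{proof}

\subsection{Proofs of Theorem~\ref{thm:plane} and Corollary~\ref{cor:critical}}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(i)]
Let $D:=\{X\cap W\not\subset\cS_\lambda\}$, $V:=\vol_{\HH^2}(K_\lambda\cap C(W))$ and $\Upsilon:=\sum_{x\in X\cap W}Y(a_x,b_x)$. The Mecke equation gives $\EE\Upsilon=\pi T$. We have
\[
\widehat L-1=-\PP(D\mid X)+\EE\bigl[\one_{D^c}(e^{\lambda V}-1)\mid X\bigr].
\]
By \eqref{eq:safe}, $\PP(D\mid X)\le\lambda\Upsilon$, and two given points both fail to be in $\cS_\lambda$ with conditional probability $O(\lambda^2)$. By \eqref{eq:concave}, \eqref{eq:beta} and Bonferroni's inequality, $\lambda^{-1}\PP(D\mid X)\to\Upsilon$.

The set $K_\lambda\cap C(W)$ is covered by $N=1+\#(X\cap W)$ hyperbolic triangles. So $V\le\pi N$, and $\lambda^{-1}(e^{\lambda V}-1)\le\pi Ne^{\pi N}$ for $\lambda\le1$. Almost surely, $D$ fails for small $\lambda$ and $V$ converges to the area of $K_0$ above $W$. By dominated convergence, $(\widehat L-1)/\lambda\to\Xi_R$ in $L^1$, with $W$ in place of $B_R$. Since $\delta(\lambda,R)=\frac12\EE|L-1|$, we get $\delta(\lambda,R)/\lambda\to v_2(R)<\infty$. Finally, $v_2(R)>0$ because $\Xi_R>0$ on the event $\{X\cap W=\varnothing\}$.
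\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(ii)]
Passing to subsequences, we may assume that $\sigma$ converges in $[0,\infty]$. When it is bounded, we write $L_K:=\min\{e^{\sigma Z-\sigma^2/2},K\}$ with $Z$ from Lemma~\ref{lem:LAN}. Let $Z_0$ be a standard normal variable.

\medskip\noindent\textbf{Case 1: $\sigma\to0$.}
We have $\delta(\lambda,R)=\EE(L-1)_+=\EE(1-L)_+$. By Lemma~\ref{lem:LAN},
\[
\EE(L_2-1)_+-o(\sigma)\le\delta(\lambda,R)\le\EE(1-L_2)_++o(\sigma).
\]
The variables $(L_2-1)/\sigma$ converge in distribution to $Z_0$. They are bounded in $L^2$, since $t\mapsto\min\{e^t,2\}$ is Lipschitz. Hence $\delta(\lambda,R)\sim\sigma/\sqrt{2\pi}\sim1-2\Phi(-\sigma/2)$.

\medskip\noindent\textbf{Case 2: $\sigma\to\sigma_0\in(0,\infty)$.}
The variable $L_*:=e^{\sigma_0Z_0-\sigma_0^2/2}$ has mean one. Therefore
\[
\EE|L-L_K|=1-\EE L_K+2\,\EE(L_K-L)_+\longrightarrow\EE(L_*-K)_+.
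\]
Letting $K\to\infty$, we see that $L$ converges in distribution to $L_*$. Since $\EE L=1$, it follows that
\begin{equation}\label{eq:case2}
1-\delta(\lambda,R)=\EE\min\{L,1\}\longrightarrow2\Phi(-\sigma_0/2),\qquad\EE\sqrt L\longrightarrow e^{-\sigma_0^2/8}.
\end{equation}

\medskip\noindent\textbf{Case 3: $\sigma\to\infty$.}
We have to show that $-\log(1-\delta(\lambda,R))\sim\sigma^2/8$. Here $\lambda\sqrt R\log\frac1\lambda\to\infty$, so that $\sigma\sim2\lambda\sqrt R\log\frac1\lambda$. Fix $\sigma_0>0$ and divide $W$ into $k:=\lfloor\sigma^2/\sigma_0^2\rfloor$ intervals of equal length. Then $\sigma(\lambda,R/k)\to\sigma_0$, and \eqref{eq:case2} applies to each interval $I$. From now on $L$ refers to one interval, and $\nu_0$ is the law of $X\cap I$.

Call $I$ \emph{sealed} if it contains at least two points of $X$, and if its first and its last point satisfy $h_x<ab$, where $a$ and $b$ are the distances from $x$ to its neighbours in $(X\cap I)\cup\partial I$. The probability $\epsilon$ that $I$ is not sealed is at most $2\pi\lambda+o(1)$. If $I$ is sealed, then its first and last points belong to $\cS_\lambda$ by \eqref{eq:safe}, and $\cS_\lambda\cap I$ is determined by the weighted points in $I$. Let $\nu:=\PP(\cS_\lambda\cap I\in\cdot\,,\ I\text{ is sealed})$. Then $\nu\le L\nu_0$, and $\nu$ has total mass $1-\epsilon$.

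The weighted points in different intervals are independent, so the law of $\cS_\lambda\cap W$ dominates $\nu^{\otimes k}$. Both laws to be compared thus dominate $\min\{\nu,\nu_0\}^{\otimes k}$, and
\[
1-\delta(\lambda,R)\ge\bigl(\EE\min\{L,1\}-\epsilon\bigr)^k=\bigl(2\Phi(-\sigma_0/2)+o(1)\bigr)^k.
\]
For the converse bound, regard $\psi:=\sqrt L+\sqrt\epsilon$ as a function of the points in one interval, and let $\Psi$ be the product of these functions over all intervals. Then $\EE\Psi(X)=(\EE\sqrt L+\sqrt\epsilon)^k$. Bounding $1/\psi$ by $\epsilon^{-1/2}$ on the intervals which are not sealed, we also get
\[
\EE\,\Psi(\cS_\lambda)^{-1}\le\Bigl(\int\psi^{-1}\dint\nu+\sqrt\epsilon\Bigr)^k\le\bigl(\EE\sqrt L+\sqrt\epsilon\bigr)^k.
\]
Under any coupling, the indicator of agreement in $W$ is at most $(\Psi(X)/\Psi(\cS_\lambda))^{1/2}$. The Cauchy--Schwarz inequality and \eqref{eq:case2} give $1-\delta(\lambda,R)\le(e^{-\sigma_0^2/8}+o(1))^k$.

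All limit points of $-\sigma^{-2}\log(1-\delta(\lambda,R))$ therefore lie between $1/8$ and $-\sigma_0^{-2}\log(2\Phi(-\sigma_0/2))$. The latter quantity tends to $1/8$ as $\sigma_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:critical}]
If $t>0$, then $R\to\infty$. If $t=0$, we may assume the same, since $\delta$ is monotone in $R$. For $d\ge3$ the claim then follows from \eqref{eq:growing}, with $c_3\kappa_2=\pi^2$. For $d=2$ we always have $\sigma\le2\lambda\sqrt R\log\frac1\lambda$, and the two sides are asymptotically equal if $t>0$. Hence $\sigma\to2\sqrt t$, and Theorem~\ref{thm:plane}(ii) applies.
\end{proof}

\end{document}
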